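\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\li}{\mathrm{li}}
\newcommand{\sqp}{\mathrm{sq}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\sr}{\mathrm{SL}_2(\bR)}
\newcommand{\sz}{\mathrm{SL}_2(\bZ)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
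\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Universality of the Selberg zeta functions for arithmetic groups\\
in the strip $11/14<\mathrm{Re}\,s<1$, without congruence assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronin's universality theorem was carried over to the Selberg zeta function of the modular group by Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas, and to principal congruence subgroups by Mishou. Hashimoto (2023) obtained the strip $5/6<\Re s<1$ for every subgroup of finite index, congruence or not, in the modular group or in the unit group of an indefinite quaternion algebra over $\bQ$. In this paper we widen the strip to $11/14<\Re s<1$ for all these groups. We also prove a joint universality theorem in the same strip, which allows non-congruence groups and groups having the same traces. The main tool is a bilinear estimate for exponential sums over the traces of closed geodesics.
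\end{abstract}

\section{Introduction}

\subsection{Universality theorem}

A zeta function may be so irregular in its critical strip that its vertical translates approximate every admissible analytic function. To be precise, we call $Z(s)$ {\it universal} in a strip if
$$
\liminf_{T\to\infty}\frac1T\,\mu\Big\{\tau\in[0,T]\ \Big|\ \max_{s\in K}|Z(s+i\tau)-f(s)|<\epsilon\Big\}>0
$$
for every $\epsilon>0$, every compact subset $K$ of the strip with connected complement, and every non-vanishing continuous function $f$ on $K$ which is analytic in the interior of $K$. Here $\mu$ is the Lebesgue measure. The first example was found by Voronin, who treated discs $K$; see \cite{Bagchi,Ste} for general $K$ and for later developments.

\begin{thm}[Voronin \cite{Voro}, 1975]
The Riemann zeta function is universal in $\{\frac12<\Re s<1\}$.
\end{thm}

\subsection{Universality theorem of the Selberg zeta function}

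Let $\Gam$ be a discrete subgroup of $G:=\sr$ of finite covolume. Only its image in $G/\{\pm1\}$ matters, so we always assume $-1\in\Gam$ and represent hyperbolic classes by matrices of positive trace. Write $\Prim(\Gam)$ for the set of primitive hyperbolic classes and $N(\gam)$ for the square of the larger eigenvalue of $\gam$. The Selberg zeta function is the meromorphic continuation of
$$
Z_\Gam(s):=\prod_{\gam\in\Prim(\Gam)}\prod_{n\geq0}(1-N(\gam)^{-s-n}),\qquad \Re s>1.
$$
The prime geodesic theorem (see \cite{He}) states that, for some $\beta=\beta(\Gam)<1$,
\begin{align}\label{pgt}
\#\{\gam\in\Prim(\Gam)\mid N(\gam)\leq x\}=\li(x)+O(x^{\beta}).
\end{align}

Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas \cite{Drun} proved in 2013 that $Z_{\sz}$ is universal in $\{\frac{1+\beta}{2}<\Re s<1\}$. In 2021, Mishou \cite{Mishou} obtained a joint version for principal congruence subgroups of pairwise coprime levels.

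Hashimoto \cite{Hash} treated the following larger class. Let $\cO$ be a maximal order in an indefinite quaternion algebra over $\bQ$, embedded in $M_2(\bR)$, and put $\Gam_\cO:=\cO\cap G$. If the algebra splits, we take $\cO=M_2(\bZ)$, so that $\Gam_\cO=\sz$. Otherwise $\Gam_\cO$ is co-compact.

\begin{thm}[Hashimoto \cite{Hash}, 2023]\label{old}
If $\Gam$ has finite index in $\Gam_\cO$, then $Z_\Gam$ is universal in $\{\frac56<\Re s<1\}$.
\end{thm}

He also proved joint universality in this strip for congruence subgroups $\Gam_1,\dots,\Gam_r$ of $\sz$, provided that each $\Gam_j$ has a trace which does not occur in $\Gam_1,\dots,\Gam_{j-1}$.

\subsection{Main results}

Our main theorem improves Theorem \ref{old} for all the groups it covers.

\begin{thm}\label{thm1}
Let $\Gam$ be any subgroup of finite index, congruence or not, in $\sz$ or in a co-compact group $\Gam_\cO$. Then $Z_\Gam$ is universal in $\{\frac{11}{14}<\Re s<1\}$.
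\end{thm}

The number $\frac56$ in Theorem \ref{old} arises as follows. Consider the part of $\log Z_\Gam(\sigma+it)$ coming from traces of size $N$. Up to a factor $N^{2-4\sigma+\eta}$, its mean square over $T\leq t\leq 2T$ is at most $T^2$ by the explicit formula, and at most $N+N^2/T$ by the bound for the multiplicities of traces. At $T=N^{2/3}$ both bounds are of size $N^{4/3}$. We prove the bound $N^{8/7}$, which requires cancellation among the multiplicities in short intervals.

For congruence groups such cancellation can be sought in the class number formula or in the bounds for Kloosterman sums (cf.\ \cite{CG,BBHM}). These tools are not available for a general $\Gam$, and we do not use them. Instead we cut each closed geodesic into two pieces, so that a sum over traces becomes a bilinear form in two matrices. After two applications of Cauchy's inequality all terms are non-negative, and $\Gam$ can be replaced by $\Gam_\cO$. What remains are two counting problems, which we solve by means of representations of binary quadratic forms by a ternary one.

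Several of these ideas have precedents. Bourgain and Kontorovich \cite{BK} used the bilinearity of $\tr(gh)$, and the reduction to two counting problems is in the spirit of the double large sieve of Bombieri and Iwaniec \cite{BI}. Binary forms represented by ternary forms appear in Linnik's basic lemma (see \cite{ELMV}) and in Bir\'o's work on the hyperbolic circle problem \cite{Biro}. Lemma \ref{energy} below is an indefinite analogue of an estimate of Bourgain and Demeter for spheres \cite{BD}.

We expect Theorem \ref{thm1} to hold with $\frac34$ in place of $\frac{11}{14}$ for every such $\Gam$, but we do not prove this. The line $\Re s=\frac34$ is the natural limit of the method: by \eqref{pgt} and Cauchy's inequality, the terms of the series \eqref{logZ} for $\log Z_\Gam$ are not square summable to the left of it.

Our second result is a joint universality theorem. For an integer $\ell\geq1$ and $\alpha\in\bZ/\ell\bZ$, let $d_{\Gam,\ell}(\alpha)$ be the proportion of elements with trace $\equiv\pm\alpha \bmod \ell$ in the image of $\Gam$ in $(\cO/\ell\cO)^\times$.

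\begin{thm}\label{thm2}
Let $\Gam_1,\dots,\Gam_r$ be groups as in Theorem \ref{thm1}, possibly attached to different algebras. Suppose that $d_{\Gam_1,\ell},\dots,d_{\Gam_r,\ell}$ are linearly independent for some $\ell$. For each $j$, let $K_j\subset\{\frac{11}{14}<\Re s<1\}$ be compact with connected complement, and let $f_j$ be non-vanishing and continuous on $K_j$ and analytic in its interior. Then, for every $\epsilon>0$,
\begin{align}\label{joint}
\liminf_{T\to\infty}\frac1T\,\mu\Big\{\tau\in[0,T]\ \Big|\ \max_{1\leq j\leq r}\max_{s\in K_j}|Z_{\Gam_j}(s+i\tau)-f_j(s)|<\epsilon\Big\}>0.
\end{align}
\end{thm}

The hypothesis holds if each $\Gam_j$ has a trace modulo $\ell$ which no earlier $\Gam_i$ has. This is the case for Mishou's family, with $\sz$ placed last. It also holds for the pair $\pm\Gam_1(p^2)$, $\pm\Gam(p)$ with $p$ an odd prime (see \S6). These two groups have the same traces, and their joint universality was left open in \cite{Hash}.

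Throughout, $s=\sigma+it$, $e(x):=e^{2\pi ix}$, and $\eta>0$ is arbitrarily small. Implied constants may depend on $\eta$ and on the groups.

\section{Generalized Dirichlet series}

In this section we reduce universality to a mean square estimate. We follow Bagchi's probabilistic method \cite{Bagchi,Ste}; for the use of short intervals in Step 1, compare \cite{LNP}. For $n\geq3$ put
$$
\epsilon(n):=\tfrac12\big(n+\sqrt{n^2-4}\big),\qquad \lambda_n:=2\log\epsilon(n).
$$
Fix a smooth function $V\geq0$ with compact support in $(-1,1)$ and $\sum_{j\in\bZ}V(u-j)=1$. Let $V_0(u):=\sum_{j\leq0}V(u-j)$.

\begin{prop}\label{crit}
Let $\frac34\leq\sigma_0<1$. For $1\leq j\leq r$ let $\cL_j(s)=\sum_{n\geq3}a_j(n)e^{-s\lambda_n}$, where $0\leq a_j(n)\ll n^{1+\eta}$. Suppose that $\cL_j$ continues analytically to $\{\sigma>\sigma_0,\ t>0\}$ and that the following hold.

\noindent{\rm(a)} For every $j$ and every $\sigma_1\in(\sigma_0,1)$,
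$$
\lim_{k\to\infty}\limsup_{T\to\infty}\sup_{\sigma_1\leq\sigma\leq1}\frac1T\int_T^{2T}\Big|\cL_j(s)-\sum_n a_j(n)V_0(\lambda_n-k)e^{-s\lambda_n}\Big|^2dt=0.
$$
{\rm(b)} There are finitely many sets $E_\alpha$ of integers, a matrix $(d_j(\alpha))$ of rank $r$ and $\beta<1$ such that
$$
\sum_{n\in E_\alpha,\ \lambda_n\leq x}a_j(n)=d_j(\alpha)\li(e^x)+O(e^{\beta x}).
$$
Then \eqref{joint} holds with $e^{-\cL_j}$ in place of $Z_{\Gam_j}$, for all $K_j\subset\{\sigma_0<\sigma<1\}$ and $f_j$ of the kind described there.
\end{prop}

We need two known lemmas. Let $\cT$ be the set of $\nu\geq3$ such that $\epsilon(\nu)$ is not a proper power of another $\epsilon(n)$.

\begin{lem}[cf.\ Lemma 4.1 in \cite{Hash}]\label{indep}
Each $\epsilon(n)$ is uniquely of the form $\epsilon(\nu)^i$ with $\nu\in\cT$ and $i\geq1$. The numbers $\lambda_\nu$ $(\nu\in\cT)$ are linearly independent over $\bQ$.
\end{lem}

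\begin{proof}
The $\epsilon(n)$ are exactly the real quadratic units greater than $1$ and of norm $1$. Those in a given field are the powers of a single one. Given a relation $\prod\epsilon(\nu)^{k_\nu}=1$, take the norm from the compositum to $\bQ(\epsilon(\nu))$. All the other factors become $1$, so $k_\nu=0$.
\end{proof}

\begin{lem}[\cite{Bagchi}; see Chapter 5 of \cite{Ste}]\label{dense}
Let $(x_\nu)$ be a sequence in a complex Hilbert space with $\sum\|x_\nu\|^2<\infty$ and $\sum|(x_\nu,\varphi)|=\infty$ for every $\varphi\neq0$. Then the convergent sums $\sum z_\nu x_\nu$ with all $|z_\nu|=1$ form a dense set.
\end{lem}

\noindent{\bf Proof of Proposition \ref{crit}.}
Choose $\sigma_0<\sigma_1<\sigma_2<\sigma_3<1$ and a rectangle $\cR=\{\sigma_1<\sigma<\sigma_2,\ |t|<t_0\}$ containing all $K_j$. Let $\cH$ be the Hilbert space of $r$-tuples of square integrable analytic functions on $\cR$. The tuples of polynomials are dense in $\cH$. Put $x_n:=(a_j(n)e^{-s\lambda_n})_j\in\cH$. Since $\|x_n\|\ll\epsilon(n)^{1-2\sigma_1+\eta}$ and $\sigma_1>\frac34$,
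\begin{align}\label{summable}
\sum_n\|x_n\|^2<\infty,\qquad \sum_{n\notin\cT}\|x_n\|\ll\sum_{\nu\in\cT}\epsilon(\nu)^{2(1-2\sigma_1+\eta)}<\infty.
\end{align}

\medskip\noindent{\it Step 1: $\sum_n|(x_n,\varphi)|=\infty$ for $0\neq\varphi\in\cH$.}
Put $F_j(z):=\iint_\cR e^{-sz}\overline{\varphi_j(s)}\,d\sigma dt$ and $|F|:=\max_j|F_j|$, so that $(x_n,\varphi)=\sum_ja_j(n)F_j(\lambda_n)$. For $\Re z<\sigma_1$,
$$
\int_0^\infty F_j(x)e^{zx}dx=\iint_\cR\frac{\overline{\varphi_j(s)}}{s-z}\,d\sigma dt .
$$
The right side is analytic outside $\overline{\cR}$ and tends to $0$ at infinity. If $F_j(x)\ll e^{-\sigma_3x}$, the left side is analytic for $\Re z<\sigma_3$, and both sides vanish by Liouville's theorem. Then $\varphi_j$ is orthogonal to the polynomials, so $\varphi_j=0$. Hence $|F(x)|\geq e^{-\sigma_3x}$ for arbitrarily large $x$.

For such an $x$, let $x^*$ maximize $|F|$ on $[x,x+1]$. On this interval, $F_j$ differs by $O(e^{-2x})$ from its Taylor polynomial of degree $\lfloor x\rfloor$ at $x$. Markov's inequality for the derivative of a polynomial therefore gives $F_j(u)=F_j(x^*)+O(|F(x^*)|/x)$ on a subinterval $J\ni x^*$ of length $x^{-3}$. By (b),
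$$
\sum_{n\in E_\alpha,\ \lambda_n\in J}(x_n,\varphi)=\Big(\sum_jd_j(\alpha)F_j(x^*)+o(|F(x^*)|)\Big)\int_J\frac{e^u}{u}du .
$$
As the rank is $r$, this has absolute value $\gg e^{(1-\sigma_3)x}x^{-4}$ for some $\alpha$. The claim follows.

\medskip\noindent{\it Step 2: a random series with full support.}
Let $\omega_\nu$ $(\nu\in\cT)$ be independent and uniformly distributed on the unit circle. Put $\omega(n):=\omega_\nu^i$ if $\epsilon(n)=\epsilon(\nu)^i$. The $\omega(n)$ are orthonormal, so $\mathbf{X}:=\sum\omega(n)x_n$ converges in mean square. Grouping the terms by $\nu$ gives $\mathbf{X}=\sum_\nu\mathbf{X}_\nu(\omega_\nu)$ with continuous functions $\mathbf{X}_\nu$.

Let $y\in\cH$ and $\delta>0$. By \eqref{summable} there is $\nu_0$ such that the terms with $\nu>\nu_0$ and $i\geq2$ have total norm less than $\delta$. Put $z_\nu=1$ for $\nu\leq\nu_0$. By Step 1 and \eqref{summable}, Lemma \ref{dense} applies to $(x_\nu)_{\nu\in\cT,\,\nu>\nu_0}$. So we can choose the other $z_\nu$ with $\|y-\sum_{\nu\leq\nu_1}\mathbf{X}_\nu(z_\nu)\|<2\delta$ for all large $\nu_1$. For fixed $\nu_1$, the same inequality with $\omega_\nu$ in place of $z_\nu$ has positive probability. If $\nu_1$ is large, so has the independent event $\|\sum_{\nu>\nu_1}\mathbf{X}_\nu(\omega_\nu)\|<\delta$. Thus $\mathbf{X}$ lies in any non-empty open subset of $\cH$ with positive probability.

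\medskip\noindent{\it Step 3: conclusion.}
Let $\tau$ be uniformly distributed on $[T,2T]$. By Lemma \ref{indep} and the Kronecker--Weyl theorem, $\sum_nV_0(\lambda_n-k)e^{-i\tau\lambda_n}x_n$ converges in law to $\sum_nV_0(\lambda_n-k)\omega(n)x_n$ as $T\to\infty$. The latter sum tends to $\mathbf{X}$ in mean square as $k\to\infty$. Integrating (a) over $\cR$ and using \cite[Theorem 3.2]{Bill}, we see that $(\cL_j(s+i\tau))_j$ converges in law to $\mathbf{X}$ in $\cH$. By Step 2, it lies in any given open ball for a set of $\tau$ of positive lower density.

By Mergelyan's theorem, each $f_j$ is a uniform limit on $K_j$ of exponentials of polynomials. Since the norm of $\cH$ controls the supremum norms on the $K_j$, the proposition follows. \qed

\section{Explicit formulas for the Selberg zeta function}

From now on $\Gam$ has finite index in $\Gam_\cO$, so its traces are integers. Put
$$
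m_\Gam(n):=\sum_{\substack{\gam\in\Prim(\Gam),\ j\geq1\\ \tr\gam^j=n}}\frac1j,\qquad
c(n):=\frac{\lambda_nm_\Gam(n)}{\sqrt{n^2-4}},\qquad
a_\Gam(n):=\frac{m_\Gam(n)}{1-e^{-\lambda_n}}=\frac{c(n)e^{\lambda_n/2}}{\lambda_n}.
$$
Then
\begin{align}\label{logZ}
-\log Z_\Gam(s)=\sum_{n\geq3}a_\Gam(n)e^{-s\lambda_n},\qquad\sigma>1.
\end{align}
We use two known facts. The first is $m_\Gam(n)\ll n^{1+\eta}$ \cite[Lemma 3.1]{HashSq}, that is,
\begin{align}\label{mult}
0\leq c(n)\ll n^\eta .
\end{align}
The second is that $\log Z_\Gam(s)$ is analytic for $\sigma>\frac12$, $t>0$, and is $O(t)$ for $\sigma\geq\frac12+\eta$, $t\geq1$ (see \cite{He} and \cite[(1.1)]{HashSq}).

We divide the series \eqref{logZ} into the blocks
$$
\psi_k(s):=\sum_na_\Gam(n)V(\lambda_n-k)e^{-s\lambda_n},\qquad k\geq1 .
$$

\begin{lem}\label{explicit}
For $\frac34\leq\sigma\leq1$, $2\leq T\leq t\leq2T$ and $1\leq k\leq10\log T$, both $\psi_k(s)$ and $\log Z_\Gam(s)+\sum_{j\leq k}\psi_j(s)$ are $O(Te^{k(1/2-\sigma+\eta)})$.
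\end{lem}

\begin{proof}
For $U=V$ or $V_0$, let $\tilde U(z):=\int U(u)e^{zu}du$. The function $\tilde V$ is entire, and $\tilde V_0$ continues analytically except for a simple pole of residue $1$ at $z=0$. Both decay rapidly in vertical strips. By Mellin inversion,
$$
\sum_na_\Gam(n)U(\lambda_n-k)e^{-s\lambda_n}=-\frac1{2\pi i}\int_{\Re z=1}\log Z_\Gam(s+z)\tilde U(z)e^{kz}dz .
$$
Move the part $|\Im z|\leq T/2$ of the contour to $\Re z=\frac12+\eta-\sigma$. The new vertical segment contributes $O(Te^{k(1/2-\sigma+\eta)})$, and the other segments contribute $O(T^{-100})$. For $U=V_0$ the pole gives $-\log Z_\Gam(s)$.
\end{proof}

Next we express $c(n)$ as a count of products of two matrices. Let $|x|$ be the Euclidean norm on $M_2(\bR)$, and fix a Haar measure on $G$. Fix a smooth $\phi$ supported in $[1,4]$, with $0\leq\phi\leq1$ and $\phi=1$ on $[2,3]$. Put $\phi_R(g):=\phi(|g|^2/R^2)$.

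\begin{lem}\label{bilinear}
Let $L,M\geq10$ and $N=LM$. There is a smooth function $W$ such that, for $n\geq3$,
\begin{align}\label{cW}
c(n)W(\lambda_n)=\iint_{(\Gam\backslash G)^2}\ \sum_{\substack{g\in p^{-1}\Gam q,\ h\in q^{-1}\Gam p\\ \tr(gh)=n}}\phi_L(g)\phi_M(h)\,dp\,dq .
\end{align}
For $2\log N-3\leq\lambda\leq2\log N-1$ we have $W(\lambda)\asymp N$ and $W^{(j)}(\lambda)\ll_jN$.
\end{lem}

\begin{proof}
Unfolding the integral over $q$ turns the right side into
$$
\int_{\Gam\backslash G}\sum_{\gam\in\Gam,\ \tr\gam=n}(\phi_L*\phi_M)(p^{-1}\gam p)\,dp .
$$
This is a sum of hyperbolic terms of the trace formula. It equals $c(n)W(\lambda_n)$, where $W$ is a positive constant times the Abel transform of $\phi_L*\phi_M$ (see \cite[Chapters 1 and 10]{Iw}). The Abel transform respects convolution, so $W$ is a positive constant times $A_L*A_M$, where
$$
A_R(u)=\int_\bR\phi\big((2\cosh u+\xi^2)/R^2\big)d\xi .
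$$
The function $A_R$ is non-negative, is $\gg R$ for $|u|\leq2\log R$, vanishes for $|u|\geq2\log 2R$, and satisfies $A_R^{(j)}\ll_jR$. For $\lambda$ in the stated range, $A_L(u)A_M(\lambda-u)$ is supported in an interval of bounded length and is $\gg N$ on an interval of length $1$. This gives the bounds for $W$.
\end{proof}

\section{Counting matrices in the order}

In this section $N$ is large, and all other parameters are bounded by a fixed power of $N$. We write $A\preccurlyeq B$ if $A\ll N^\eta B$ for every $\eta>0$. For $n\neq0$, let $\sqp(n)$ be the largest integer whose square divides $n$. We use the divisor bound and the elementary estimates
\begin{align}\label{gcd}
\sum_{0<|v|\leq X}\gcd(v,n)\preccurlyeq X\quad(n\neq0),\qquad \sum_{0<|u|\leq X}\sqp(u)\preccurlyeq X .
\end{align}

\subsection{Basic estimates}

For $x,x'\in M_2(\bR)$ put $\ip{x}{x'}:=\det(x+x')-\det x-\det x'$. This bilinear form is invariant under left and right multiplication by $G$, is integral on $\cO$, and satisfies $\ip{x}{1}=\tr x$ and $|\ip{x}{x'}|\leq|x||x'|$. For $p,q\in G$ let
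$$
\Lambda_{p,q}:=p^{-1}\cO q,\qquad \cG_{p,q}(R):=\{g\in\Lambda_{p,q}\mid\det g=1,\ |g|\leq R\}.
$$

If $\Gam_\cO=\sz$, define the height $y(p):=\max_{\gam\in\sz}\Im(\gam p\cdot i)$. Then $y(p)\geq\frac12$, and the distribution of $y(p)$ on $\Gam\backslash G$ is $\ll y^{-2}dy$. The coset $\Gam_\cO p$ contains $\mathrm{diag}(y^{1/2},y^{-1/2})p_0$, where $y=y(p)$ and $p_0$ is in a fixed compact set. If $\Gam_\cO$ is co-compact, put $y(p):=1$.

We write $\iint$ for integration over $(p,q)\in(\Gam\backslash G)^2$, and $\iint_Y$ for its restriction to $y(p),y(q)\leq Y$. In this section all integrands are $\Gam_\cO\times\Gam_\cO$-invariant, so in the proofs we may take $\Gam=\Gam_\cO$.

If $v$ is the first row of $g\in G$, the second row is $v^\perp/|v|^2+\xi v$ with $\xi\in\bR$, and the Haar measure is proportional to $dv\,d\xi$. Hence
\begin{align}\label{vol}
\vol\{g\in G\mid\text{the rows of $g$ have lengths at most $U_1$ and $U_2$}\}\ll U_1U_2 .
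\end{align}
The same holds for columns.

\begin{lem}\label{basic}
Let $R,Y,E\geq1$ and $1\leq R'\leq R$.

\noindent{\rm(1)} We have $\#\cG_{p,q}(R)\preccurlyeq R^2+R\sqrt{y(p)y(q)}$.

\noindent{\rm(2)} For a fixed integer $\kappa$, we have $\iint_Y\#\{(h,h')\in\cG_{p,q}(R)^2\mid\ip{h}{h'}=\kappa\}\preccurlyeq R^2$.

\noindent{\rm(3)} Let $n(p,q)$ be the number of $h\in\cG_{p,q}(R)$ for which there is $0\neq x\in\Lambda_{p,q}$ with $\det x=0$, $|x|\leq R'$ and $|\ip{x}{h}|\leq E$. Then $\iint_Yn(p,q)\preccurlyeq RR'E$.
\end{lem}

\begin{proof}
(1) In the co-compact case this is the usual packing bound. For $\sz$, put $y_1=y(p)$, $y_2=y(q)$ and $y=\sqrt{y_1y_2}$. We must count the solutions of $ad-bc=1$ with
$$
a\ll R\sqrt{y_1/y_2},\qquad d\ll R\sqrt{y_2/y_1},\qquad b\ll Ry,\qquad c\ll R/y .
$$
There are $O(Ry)$ with $c=0$. For $c\neq0$ the ranges of $a$ and $d$ have length $\gg|c|$, so $ad\equiv1\bmod c$ has $O(R^2/|c|)$ solutions. Now sum over $c$.

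(2) The element $k=h'h^{-1}\in p^{-1}\Gam_\cO p$ has trace $\kappa$, and $|k|\leq R^2$. For fixed $p$ and $k$, the sum over $h$ and the integral over $q$ unfold to at most $\vol\{h\in G\mid|h|,|kh|\leq R\}$. By the Cartan decomposition of $k$ and \eqref{vol}, this is $O(R^2/|k|)$.

We claim that the number of $k$ with $|k|\leq X$ is $\preccurlyeq Xy(p)$. For $\sz$, choose $a\ll X$. Then $d=\kappa-a$, and the divisor bound applies to $bc=ad-1$ unless $ad=1$. In that case there are $O(Xy(p))$ solutions in all. In the co-compact case, diagonalizing the norm form leads to an equation $a_1x_1^2+a_2x_2^2-a_3x_3^2=\mathrm{const}$ in integers $x_i\ll X$, with fixed positive integers $a_i$. It has $\preccurlyeq1$ solutions for each $x_3$. This proves the claim. Sum over dyadic $X$ and integrate over $y(p)\leq Y$.

(3) Such an $x$ exists only if $\cO=M_2(\bZ)$, and we may take it primitive. The primitive integer matrices of rank one are $\gam_1^{-1}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\gam_2$ with $\gam_i\in\Gam_\infty\backslash\sz$, where $\Gam_\infty=\left(\begin{smallmatrix}1&\bZ\\0&1\end{smallmatrix}\right)$. So the sum over $x$ unfolds the integral to $(\Gam_\infty\backslash G)^2$, with $x=p^{-1}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)q$.

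Write $p\cdot i=\xi_1+iy_1$, $q\cdot i=\xi_2+iy_2$, $y=\sqrt{y_1y_2}$ and $h=p^{-1}\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)q$. Then $y_1,y_2\leq Y$, $|x|=1/y\leq R'$ and $|\ip{x}{h}|=|c|\leq E$. Fix $y_1,y_2$ and $c\neq0$. There are at most $|c|$ double cosets of $\Gam_\infty$ with this $c$, and each unfolds $(\xi_1,\xi_2)$ to $\bR^2$. Up to rotations on both sides, $h$ has lower left entry $cy$ and diagonal entries
$$
h_1=(a-c\xi_1)\sqrt{y_2/y_1},\qquad h_2=(d+c\xi_2)\sqrt{y_1/y_2}.
$$
Thus $|h_1|,|h_2|\leq R$ and $|h_1h_2-1|\leq R|c|y$. This region has area $\preccurlyeq R|c|y$, and $dh_1dh_2=c^2d\xi_1d\xi_2$. So each $c\neq0$ contributes $\preccurlyeq Ry$. For $c=0$ the upper right entry is $(b\pm(\xi_2-\xi_1))/y$, and the contribution is $O(Ry)$. The total is
$$
\preccurlyeq RE\iint_{y_1,y_2\leq Y,\ y\geq1/R'}\frac1y\,\frac{dy_1dy_2}{y_1y_2}\preccurlyeq RR'E. \qedhere
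$$
\end{proof}

\subsection{Triples with a given Gram matrix}

The arithmetic input is the following result.

\begin{lem}[Proposition 3.4 in \cite{ELMV}]\label{elmv}
Let $Q_3$ be a non-degenerate integral ternary quadratic form. A non-degenerate integral binary form with coefficients $a,b,c$ has
$$
\ll_{Q_3,\eta}\sqp(\gcd(a,b,c))\max(|a|,|b|,|c|)^\eta
$$
embeddings into $(\bZ^3,Q_3)$ modulo $\mathrm{SO}_{Q_3}(\bZ)$.
\end{lem}

To a triple $(h,h',x)$ of matrices with $\det h=\det h'=1$ we attach the invariants
\begin{align}\label{inv}
\kappa=\ip{h}{h'},\qquad A=\ip{x}{h},\qquad B=\ip{x}{h'},\qquad D=\det x .
\end{align}
Its Gram determinant is $-2\Delta$, where
\begin{align}\label{Delta}
\Delta:=D(\kappa^2-4)-\kappa AB+A^2+B^2 .
\end{align}
For integers $\kappa,A,B,D$ with $|\kappa|\geq3$, consider the binary form
$$
Q(\xi_1,\xi_2):=(\kappa^2-4)\xi_1^2+2(\kappa A-2B)\xi_1\xi_2+(A^2-4D)\xi_2^2,
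$$
whose discriminant is $16\Delta$. Let $\fg$ be the greatest common divisor of its coefficients. Put $\ff:=\sqp(\fg)$ if $\Delta\neq0$, and $\ff:=\fg^{1/2}$ if $\Delta=0$.

\begin{lem}\label{triples}
For $|\kappa|\geq3$ and $R\geq1$,
$$
\iint\#\{(h,h',x)\in\cG_{p,q}(R)^2\times\Lambda_{p,q}\mid|x|\leq R\text{ and \eqref{inv} holds}\}\preccurlyeq\frac{R^2\ff}{|\kappa|}.
$$
\end{lem}

\begin{proof}
Write $(h,h',x)=(p^{-1}\gam q,\,p^{-1}k\gam q,\,p^{-1}l\gam q)$ with $\gam,k\in\Gam_\cO$ and $l\in\cO$. Then $\tr k=\kappa$, $\tr l=A$, $\ip{k}{l}=B$ and $\det l=D$.

We first show that such pairs $(k,l)$ form $\preccurlyeq\ff$ classes under conjugation by $\Gam_\cO$. The elements $k_0=2k-\kappa$ and $l_0=2l-A$ lie in the ternary lattice $\cO^0$ of elements of trace zero, and $-\det(\xi_1k_0+\xi_2l_0)=Q(\xi_1,\xi_2)$. The image of $\Gam_\cO$ in $\mathrm{SO}(\cO^0)$ has finite index, both groups being lattices in $\mathrm{SO}(2,1)$. So Lemma \ref{elmv} gives the claim when $\Delta\neq0$.

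Suppose that $\Delta=0$. Since $\kappa^2-4$ is not a square, $\bQ[k]$ is a field. On its orthogonal complement in the quaternion algebra, $\det$ is a non-zero multiple of the norm form of $\bQ[k]$, and so is anisotropic. Now $\Delta=(\kappa^2-4)\det l^\perp$, where $l^\perp$ is the component of $l$ in this complement. Hence $l\in\bQ[k]$. Therefore $k_0=i_1l_1$ and $l_0=i_2l_1$, where $l_1\in\cO^0$, $l_1^2=\fg$, and the coprime integers $i_1>0$ and $i_2$ are determined by $Q$. Each $l_1$ defines an optimal embedding into $\cO$ of one of the $\preccurlyeq1$ quadratic orders containing $\bZ[\sqrt{\fg}]$. By Eichler's formula \cite[Chapter 30]{Voight}, the number of classes of such embeddings is at most a constant times the class number of that order, which is $\preccurlyeq\fg^{1/2}$. This proves the claim.

It remains to show that one class contributes $\preccurlyeq R^2/|\kappa|$. Let $C$ be the centralizer of $(k,l)$ in $\Gam_\cO$. After unfolding, the contribution is the volume of the set of $(p,q)\in C\backslash(G\times G)$ for which
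$$
h=p^{-1}q,\qquad h'=p^{-1}kq,\qquad x=p^{-1}lq
$$
have norm at most $R$. Conjugating in $G$, we may assume that $k=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. Let $U_1,U_2$ be the lengths of the columns of $p^{-1}$, and $U_1',U_2'$ those of the rows of $q$. Then $U_1U_2\geq1$, $U_1'U_2'\geq1$, and $|p^{-1}E_{ij}q|=U_iU_j'$ for the matrix units $E_{ij}$. From $E_{11}=(k-\lambda^{-1})/(\lambda-\lambda^{-1})$ and $E_{22}=1-E_{11}$ we obtain
\begin{align}\label{UU}
U_1U_1'\ll R/|\kappa|,\qquad U_2U_2'\ll R .
\end{align}

We may confine all four lengths to $[N^{-O(1)},N^{O(1)}]$. Indeed, if $\Delta=0$, then $k\in C$, so we may assume $1\leq U_1\leq|\lambda|$; the other bounds follow from the inequalities above. If $\Delta\neq0$, then $l_{12}l_{21}=-\Delta/(\kappa^2-4)$, and after a diagonal conjugation $|l_{12}|=|l_{21}|\geq1/|\kappa|$. The identity
$$
l_{ij}\,p^{-1}E_{ij}q=(p^{-1}E_{ii}q)\,h^{-1}xh^{-1}\,(p^{-1}E_{jj}q)
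$$
then gives $U_iU_j'\ll|\kappa|R^5$ for $i\neq j$. The upper bounds follow from $U_i^2\leq(U_iU_1')(U_iU_2')$ and its analogue for $U_j'$, and they imply the lower bounds.

Thus there are $O((\log N)^4)$ dyadic ranges for the four lengths. By \eqref{vol} and \eqref{UU}, each has volume $\ll U_1U_2U_1'U_2'\ll R^2/|\kappa|$.
\end{proof}

\subsection{Two counting problems}

\begin{lem}\label{energy}
For $1\leq Y\leq R$,
$$
\iint_Y\#\{(g_1,\dots,g_4)\in\cG_{p,q}(R)^4\mid g_1+g_4=g_2+g_3\}\preccurlyeq R^4 .
$$
\end{lem}

\begin{proof}
Let $\kappa,A,B,D$ be the invariants of $(g_1,g_2,g_3)$. Then $D=1$, and $\det(g_2+g_3-g_1)=1$ gives $B=\kappa+A-2$. By the symmetry between $g_2$ and $g_3$ we may assume $|A|\leq|\kappa|\leq R^2$. The terms with $|\kappa|\leq2$ contribute $\preccurlyeq R^4$ by (1) and (2) of Lemma \ref{basic}.

For $|\kappa|\geq3$ we have $\ff\leq\gcd(\kappa^2-4,A^2-4)^{1/2}$. This is at most $|\kappa|$ if $A=\pm2$, and at most $\gcd(\kappa^2-4,A-2)+\gcd(\kappa^2-4,A+2)$ otherwise. So $\sum_A\ff\preccurlyeq|\kappa|$ by \eqref{gcd}, and each $\kappa$ contributes $\preccurlyeq R^2$ by Lemma \ref{triples}.
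\end{proof}

From here on we fix the parameters
\begin{align}\label{param}
P:=N^{1/7},\quad L:=P^3,\quad M:=P^4,\quad P\log N\leq H\leq L,\quad Y:=\frac HP,\quad\Theta:=\Big[\frac1{4H},\frac4H\Big].
\end{align}
Call $h\in\cG_{p,q}(2M)$ {\it bad} if there is $0\neq x\in\Lambda_{p,q}$ with
$$
\det x=0,\qquad|x|\leq17M/H,\qquad|\ip{x}{h}|\leq P\log N .
$$
Let $\cB_{p,q}$ be the set of $h\in\cG_{p,q}(2M)$ with $|h|\geq M$ which are not bad.

\begin{lem}\label{spacing}
For a triple $(h,h',x)$, let $\mathfrak a(h,h',x)$ be the area of the set of $(\theta,\theta')\in\Theta^2$ with
\begin{align}\label{close}
|\theta-\theta'|\leq1/L,\qquad|x-\theta h+\theta'h'|\leq1/L .
\end{align}
Then
$$
\iint_Y\ \sum_{h,h'\in\cB_{p,q}}\ \sum_{x\in\Lambda_{p,q}}\mathfrak a(h,h',x)\preccurlyeq\frac PH .
$$
\end{lem}

\begin{proof}
Suppose that \eqref{close} holds, and let $\kappa,A,B,D$ be the invariants \eqref{inv}. Put $z=x-\theta h+\theta'h'$, $z_1=\ip{z}{h}$ and $z_2=\ip{z}{h'}$. Then $|z_1|,|z_2|\leq2P$, $|x|\leq17M/H$, $|\kappa|\leq4M^2$, and
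\begin{align}\label{ABD}
\begin{split}
&A=-\theta'\kappa+2\theta+z_1,\qquad B=\theta\kappa-2\theta'+z_2,\\
&D=\theta^2+\theta'^2-\theta\theta'\kappa+\theta z_1-\theta'z_2+\det z .
\end{split}
\end{align}
Let $C_0$ be a large absolute constant.

\medskip\noindent{\it Case 1: $|\kappa|\leq C_0PH$.}
By \eqref{ABD}, $A\ll P$ and $D\ll P/H\leq1/\log N$. Since $D$ is an integer, $D=0$. As $h$ is not bad, $x=0$. Hence $|h'-\lambda h|\leq4H/L\leq4$ with $\lambda=\theta/\theta'\asymp1$. Since $\det(h'-\lambda h)=1-\lambda\kappa+\lambda^2$, we get $\kappa\ll1$. Also $\mathfrak a(h,h',0)\ll1/(HLM)$. By Lemma \ref{basic} (2), this case contributes $\preccurlyeq M^2/(HLM)=P/H$.

\medskip\noindent{\it Case 2: $X<|\kappa|\leq2X$, where $C_0PH\leq X\leq4M^2$.}
The distance from $h'$ to $\bR h$ is $|h'-\lambda h|$ for some $|\lambda|\leq2$. If $|\lambda|\leq\frac14$, it is at least $M/2$. Otherwise its square is at least $|1-\lambda\kappa+\lambda^2|\gg X$. So $h$ and $h'$ span a parallelogram of area $\gg MX^{1/2}$, and $\mathfrak a(h,h',x)\ll L^{-2}M^{-1}X^{-1/2}$. By Lemma \ref{triples}, the contribution of this range is
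$$
\preccurlyeq\frac{1}{L^2MX^{1/2}}\cdot\frac{M^2}{X}\sum\ff=\frac{1}{P^2X^{3/2}}\sum\ff,
$$
where the sum is over the quadruples $(\kappa,A,B,D)$ that can occur. It therefore suffices to prove
\begin{align}\label{sumf}
\sum\ff\preccurlyeq X^{3/2}P^3/H .
\end{align}

Introduce the integers
$$
u:=A+B,\qquad v:=A-B,\qquad w:=D(\kappa-2)-AB,\qquad\text{so that}\quad\Delta=(\kappa+2)w+u^2 .
$$
By \eqref{ABD}, $A$ and $B$ have opposite signs and $|A|\asymp|B|\asymp X/H$. Moreover $u=(\theta-\theta')(\kappa+2)+z_1+z_2$. The Gram determinant does not change when $x$ is replaced by $z$, so \eqref{Delta} gives $\Delta\ll X^2/L^2+XP^2\ll XP^2$. Likewise $u^2\ll XP^2$. We conclude that
\begin{align}\label{uvw}
u\ll X/L+P,\qquad 0<|v|\ll X/H,\qquad w\ll P^2,
\end{align}
with absolute implied constants. Since $|AB|\gg C_0^2P^2$, we have $D(\kappa-2)=AB+w\neq0$. By the divisor bound, each $(u,v,w)$ comes from $\preccurlyeq1$ quadruples.

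To estimate $\ff$, put $\fg_\pm:=\gcd(\fg,\kappa\pm2)$. Then $\fg\mid\fg_+\fg_-$ and $\gcd(\fg_+,\fg_-)\mid4$. Modulo $\fg_+$ we have $2(\kappa A-2B)\equiv-4u$ and $w\equiv-4D-AB\equiv-Au$. Modulo $\fg_-$ we have $2(\kappa A-2B)\equiv4v$ and $u^2+4w=v^2+4D(\kappa-2)\equiv v^2$. Therefore
$$
\fg_+\mid4\gcd(u,w),\qquad\fg_-\mid4\gcd(v,u^2+4w).
$$
Note that $\Delta\neq0$ when $w=0\neq u$. It follows that
$$
\ff\ll\ff_+\,\fg_-^{1/2},\qquad\text{where}\quad
\ff_+:=\begin{cases}\gcd(u,w)^{1/2},&w\neq0,\\ \sqp(u),&w=0,\ u\neq0,\\ X^{1/2},&w=u=0.\end{cases}
$$
We split the sum \eqref{sumf} into three parts, using \eqref{uvw} and $X^{1/2}\ll M=LP$.

(i) Let $u^2+4w\neq0$. By \eqref{gcd}, the sum of $\gcd(v,u^2+4w)$ over $v$ is $\preccurlyeq X/H$, and the sum of $\ff_+$ over $(u,w)\neq(0,0)$ is $\preccurlyeq(X/L+P)P^2$. (The terms with $u=0$ give $O(P^3)$.) The product is $\preccurlyeq X^{3/2}P^3/H$.

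(ii) Let $u^2+4w=0$ and $u\neq0$. Then $u\ll P$ and $\ff\ll(PX/H)^{1/2}$. There are $O(PX/H)$ triples $(u,v,w)$, so this part is $\preccurlyeq(PX/H)^{3/2}\leq X^{3/2}P^3/H$.

(iii) Let $u=w=0$. Then $v=2A$ and $D(\kappa-2)=-A^2$, so $0<|D|\ll X/H^2$. As $\fg_-$ divides $8A$ and $A^2-4D$, it divides $32D$. Hence $\ff\ll X/H$, and this part is $\preccurlyeq X^2/H^2\ll X^{3/2}P^4/H^2\leq X^{3/2}P^3/H$.

This proves \eqref{sumf}. Summing over $O(\log N)$ values of $X$ completes the proof.
\end{proof}

\section{Proof of the universality theorem}

\subsection{Exponential sums over traces}

Let $k$ be a large integer and $N:=e^{k/2+1}$, and keep the parameters \eqref{param}. Put $\cN:=\{n\geq3\mid|\lambda_n-k|<1\}$. The bounds for $W$ in Lemma \ref{bilinear} hold for $|\lambda-k|\leq1$.

\begin{prop}\label{expsum}
There is a finitely supported function $\rho:\bZ\to[0,\infty)$ with $\sum_n\rho(n)\preccurlyeq N^2$ such that, for $S(\theta):=\sum_n\rho(n)e(n\theta)$,
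\begin{align}\label{two}
\sum_{n\in\cN}\big(c(n)W(\lambda_n)-\rho(n)\big)^2\preccurlyeq\frac{N^3P}{H},\qquad\int_\Theta|S(\theta)|^2d\theta\preccurlyeq\frac{N^3P}{H}.
\end{align}
\end{prop}

\begin{proof}
For $n\in\bZ$, define $\rho(n)$ by the right side of \eqref{cW}, restricted to $y(p),y(q)\leq Y$ and $h\in\cB_{q,p}$. In this range Lemma \ref{basic} (1) gives
\begin{align}\label{sizes}
\#\cG_{p,q}(2L)\preccurlyeq L^2,\qquad\#\cG_{q,p}(2M)\preccurlyeq M^2,
\end{align}
because $Y\leq L$. Hence $\sum\rho(n)\preccurlyeq N^2$.

For $n\in\cN$ we have $0\leq c(n)W(\lambda_n)-\rho(n)\preccurlyeq N$ by \eqref{mult}. So the first bound in \eqref{two} follows if the omitted terms with $n\in\cN$ have total mass $\preccurlyeq N^2P/H=N^2/Y$. By \eqref{sizes} and Lemma \ref{basic} (3), the bad $h$ with $y(p),y(q)\leq Y$ contribute $\preccurlyeq L^2\cdot M\cdot(M/H)\cdot P=N^2P/H$.

Heights greater than $Y$ occur only if $\Gam_\cO=\sz$. An element of $\sz$ of trace $n\geq3$ has a non-zero lower left entry, so $|gh|,|hg|\leq4N$ forces $y(p),y(q)\ll N$. By Lemma \ref{basic} (1), the remaining omitted mass is
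$$
\preccurlyeq\iint_{\substack{Y<y_1\ll N\\ 1/2\leq y_2\ll N}}(L^2+L\sqrt{y_1y_2})(M^2+M\sqrt{y_1y_2})\frac{dy_1dy_2}{(y_1y_2)^2}
\preccurlyeq\frac{N^2}{Y}+\frac{N^2}{LY^{1/2}}+N\ll\frac{N^2}{Y}.
$$

We turn to the second bound. For $\xi\in M_2(\bR)$ put $F(\xi):=\sum_{g\in p^{-1}\Gam q}\phi_L(g)e(\tr(g\xi))$. Then $|S(\theta)|\leq\iint_Y\sum_{h\in\cB_{q,p}}|F(\theta h)|$. By Cauchy's inequality and \eqref{sizes},
\begin{align}\label{J}
\int_\Theta|S(\theta)|^2d\theta\preccurlyeq M^2J,\qquad J:=\iint_Y\int_\Theta\sum_{h\in\cB_{q,p}}|F(\theta h)|^2d\theta .
\end{align}
Write $|F(\xi)|^2=\sum_\delta b(\delta)e(\tr(\delta\xi))$, where $\delta\in\Lambda_{p,q}$ and $|\delta|\leq4L$. The coefficient $b(\delta)\geq0$ is at most the number of representations of $\delta$ as a difference of two elements of $\cG_{p,q}(2L)$. So $\iint_Y\sum_\delta b(\delta)^2\preccurlyeq L^4$ by Lemma \ref{energy}.

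Divide $\Theta$ into $O(L/H)$ intervals $I$ of length at most $1/L$, and put
$$
E_I(\delta):=\int_I\sum_{h\in\cB_{q,p}}e(\theta\tr(\delta h))\,d\theta .
$$
Then $J=\iint_Y\sum_I\sum_\delta b(\delta)E_I(\delta)$, and Cauchy's inequality gives
\begin{align}\label{J2}
J^2\preccurlyeq\frac{L^5}{H}\iint_Y\sum_I\sum_{\delta\in\Lambda_{p,q},\ |\delta|\leq4L}|E_I(\delta)|^2 .
\end{align}

Fix a Schwartz function $\Psi\geq0$ on $M_2(\bR)$ with $\Psi(\delta)\geq1$ for $|\delta|\leq4$, whose Fourier transform with respect to $e(\tr(\delta\xi))$ is supported in $|\xi|\leq1$. Let $\cO^\sharp\supset\cO$ be the dual lattice of $\cO$ for the pairing $\tr(\delta\xi)$. The lattice $p^{-1}\cO^\sharp q$ contains $\Lambda_{p,q}$, its covolume is independent of $p$ and $q$, and its dual is $\Lambda_{q,p}$. By Poisson summation,
$$
\sum_I\sum_{\delta\in p^{-1}\cO^\sharp q}\Psi(\delta/L)|E_I(\delta)|^2\ll L^4\sum_{h,h'\in\cB_{q,p}}\ \sum_{x\in\Lambda_{q,p}}\mathfrak a(h,h',x).
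$$
Thus \eqref{J2} and Lemma \ref{spacing} yield $J^2\preccurlyeq L^9P/H^2=N^4/H^2$. Since $M^2N^2=N^3P$, the second bound in \eqref{two} follows from \eqref{J}.
\end{proof}

\subsection{Partial Dirichlet series}

\begin{prop}\label{block}
For $\frac34\leq\sigma\leq1$, $T\geq2$ and $1\leq k\leq10\log T$,
$$
\frac1T\int_T^{2T}|\psi_k(\sigma+it)|^2dt\ll e^{k(11/7-2\sigma+\eta)} .
$$
\end{prop}

\begin{proof}
We may assume that $k$ is large. With $N=e^{k/2+1}$ and $P=N^{1/7}$, the claim is that the mean square is $\preccurlyeq PN^{3-4\sigma}$. Put $H:=N/T$. The $\lambda_n$ with $n\in\cN$ are spaced $\gg1/N$ apart. The mean value theorem of Montgomery and Vaughan \cite{MV} therefore gives, for any complex $b_n$,
\begin{align}\label{mvt}
\frac1T\int_T^{2T}\Big|\sum_{n\in\cN}b_ne^{-it\lambda_n}\Big|^2dt\ll(1+H)\sum_{n\in\cN}|b_n|^2 .
\end{align}
If $H<P\log N$, the claim follows from \eqref{mvt} and \eqref{mult}. If $H>P^3$, then $T<P^4$, and Lemma \ref{explicit} gives $|\psi_k|^2\preccurlyeq P^8N^{2-4\sigma}=PN^{3-4\sigma}$. So we may assume \eqref{param}. In particular $T\geq N^{4/7}$.

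For real $x>2$ let $\lambda=\lambda(x):=2\log\epsilon(x)$, and put
$$
\chi(x):=\frac{V(\lambda-k)e^{(1/2-\sigma)\lambda}}{\lambda W(\lambda)}
$$
for $|\lambda-k|<1$ and $\chi(x):=0$ elsewhere. Then $\chi^{(j)}(x)\ll_jN^{-2\sigma-j}$, and
$$
\psi_k(s)=\sum_{n\in\cN}c(n)W(\lambda_n)\chi(n)e^{-it\lambda_n}.
$$
By \eqref{mvt} and the first bound in \eqref{two}, replacing $c(n)W(\lambda_n)$ by $\rho(n)$ causes an error whose mean square is $\preccurlyeq H\cdot N^{-4\sigma}\cdot N^3P/H=PN^{3-4\sigma}$. Next,
$$
\sum_n\rho(n)\chi(n)e^{-it\lambda_n}=\int_{-1/2}^{1/2}\overline{S(\theta)}\,\Phi_t(\theta)\,d\theta,\qquad
\Phi_t(\theta):=\sum_n\chi(n)e^{-it\lambda_n}e(n\theta).
$$
On the support of $\chi$ we have $e^{-3/2}N<\epsilon(x)<e^{-1/2}N$. Hence, for $T\leq t\leq2T$,
$$
\frac{t\lambda'(x)}{2\pi}=\frac{t}{\pi\sqrt{x^2-4}}\in\Big[\frac1{2H},\frac3H\Big],\qquad t\lambda^{(j)}(x)\ll_jTN^{-j}\quad(j\geq1).
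$$
By Poisson summation, $\Phi_t(\theta)=\sum_{m\in\bZ}\int\chi(x)e^{-it\lambda(x)}e((\theta+m)x)dx$. If $\theta\in[-\frac12,\frac12]\setminus\Theta$, the derivative of the phase is $\gg1/H+|m|$ in absolute value, and each integration by parts saves a factor $T+N|m|$. Thus $\Phi_t(\theta)\ll N^{-100}$ for these $\theta$. As $S(\theta)\preccurlyeq N^2$, we obtain
$$
\sum_n\rho(n)\chi(n)e^{-it\lambda_n}=\sum_{n\in\cN}\rho^\flat(n)\chi(n)e^{-it\lambda_n}+O(N^{-90}),\qquad
\rho^\flat(n):=\int_\Theta\overline{S(\theta)}e(n\theta)d\theta .
$$
By Parseval's identity and the second bound in \eqref{two}, $\sum_n|\rho^\flat(n)|^2\preccurlyeq N^3P/H$. Another application of \eqref{mvt} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We apply Proposition \ref{crit} with $r=1$, $\sigma_0=\frac{11}{14}$ and $\cL_1=-\log Z_\Gam$. Let $\sigma_1=\frac{11}{14}+\delta<1$ with $\delta>0$, and put $k_1:=\lfloor10\log T\rfloor$. By Lemma \ref{explicit},
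$$
-\log Z_\Gam(s)=\sum_{j\leq k_1}\psi_j(s)+O(T^{-1})\qquad(\sigma_1\leq\sigma\leq1,\ T\leq t\leq2T).
$$
By Proposition \ref{block}, the mean square of $\psi_j$ is $O(e^{-\delta j})$ for $j\leq k_1$. So, for $k\leq k_1$, Minkowski's inequality gives
$$
\frac1T\int_T^{2T}\Big|\log Z_\Gam(s)+\sum_{j\leq k}\psi_j(s)\Big|^2dt\ll_\delta e^{-\delta k}+T^{-2}
$$
uniformly in $\sigma_1\leq\sigma\leq1$. This is condition (a).

The sum $\sum_{\lambda_n\leq x}a_\Gam(n)$ differs by $O(e^{x/2})$ from the number of $\gam\in\Prim(\Gam)$ with $N(\gam)\leq e^x$. Hence \eqref{pgt} gives condition (b), with the single set $E=\bZ$ and $d_1=1$. \qed

\section{Proof of Theorem \ref{thm2}}

Condition (a) of Proposition \ref{crit} was verified in \S5.3 for each $\cL_j=-\log Z_{\Gam_j}$. For (b), take $E_\alpha:=\{n\mid n\equiv\pm\alpha\bmod\ell\}$. Let $\cO_j$ be the order attached to $\Gam_j$. The condition $\tr\gam\in E_\alpha$ defines a union of conjugacy classes in the finite group $\Gam_j/\pm(\Gam_j\cap(1+\ell\cO_j))$, of relative size $d_{\Gam_j,\ell}(\alpha)$. The Chebotarev form of the prime geodesic theorem \cite{Sa,Sunada} gives, for some $\beta<1$,
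$$
\#\{\gam\in\Prim(\Gam_j)\mid\tr\gam\in E_\alpha,\ N(\gam)\leq e^x\}=d_{\Gam_j,\ell}(\alpha)\li(e^x)+O(e^{\beta x}).
$$
The left side is $\sum_{n\in E_\alpha,\,\lambda_n\leq x}a_{\Gam_j}(n)+O(e^{x/2})$, and the matrix $(d_{\Gam_j,\ell}(\alpha))$ has rank $r$ by hypothesis. So (b) holds, and Proposition \ref{crit} gives the theorem. \qed

\medskip

Finally we check the example in \S1.3. Let $p$ be an odd prime and $\ell=p^3$. For $\gam=1+p\xi\in\Gam(p)$ we have $\tr\gam=2-p^2\det\xi$, and $\xi\bmod p$ is uniformly distributed over the $p^3$ matrices of trace zero. Exactly $p^2$ of these are singular, so $d_{\pm\Gam(p),\ell}(2)=1/p$. For $\gam=\left(\begin{smallmatrix}a&b\\p^2c&d\end{smallmatrix}\right)\in\Gam_1(p^2)$ we have $\tr\gam\equiv2+p^2bc\bmod p^4$, and $(b,c)\bmod p$ is uniformly distributed. So $d_{\pm\Gam_1(p^2),\ell}(2)=(2p-1)/p^2$. The two functions are distinct probability distributions on the classes $\pm\alpha$, and are therefore linearly independent.

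\end{document}
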